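# Promise Equations over Finite Algebras with Hom-Sets of Polynomial Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** For finite algebras $\mathbf A$ and $\mathbf B$ with a homomorphism $\mathbf A\to\mathbf B$, consider the problem of distinguishing systems of equations that are solvable in $\mathbf A$ from those that are not solvable in $\mathbf B$. We determine its complexity whenever $\mathbf A$ or $\mathbf B$ is a Taylor algebra. The problem is solvable in polynomial time if some homomorphic image of $\mathbf A$ in $\mathbf B$ has a compatible cyclic operation, and it is NP-hard otherwise. A dichotomy was previously known for congruence modular varieties and for algebras with an identity element. Our proof combines the Barto–Mottet bound on the number of homomorphisms into a finite algebra with a new general theorem: every promise constraint satisfaction problem with $2^{o(n\log n)}$ polymorphisms of arity $n$ is in P or NP-hard.

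## 1. Introduction

Solvability of systems of equations with constants over a fixed finite group is in P if the group is abelian, and is NP-complete otherwise [11]. Suppose now that the system is promised to have a solution in a group $\mathbf A$, and that a solution in another group $\mathbf B$ would satisfy us. Unless P = NP, this helps only when $\mathbf A$ maps to $\mathbf B$ through an abelian group [18]. For semigroups, in contrast, problems of this kind are as complicated as arbitrary promise constraint satisfaction problems [18], for which no classification is known.

Our main result is that the behavior of groups is shared by all finite Taylor algebras. These include every finite algebra in a congruence modular variety. They also include inverse semigroups, commutative idempotent groupoids, and semilattices with arbitrary additional operations. Without a promise, equations over Taylor algebras were classified by Zádori [20] in 2007. The promise version has, to our knowledge, remained open. The strongest earlier result toward it is Jamesson's dichotomy for congruence modular varieties [13].

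All signatures in this paper are finite and may contain constant symbols. Let $\mathbf A$ and $\mathbf B$ be finite algebras in the same signature, with a homomorphism $\mathbf A\to\mathbf B$. The problem $\mathrm{PEqn}(\mathbf A,\mathbf B)$ takes as input a finite system of equations between terms. The answer is *yes* if the system has a solution in $\mathbf A$, and *no* if it has no solution in $\mathbf B$. A function $f$ of arity $q\ge2$ is *cyclic* if $f(x_1,x_2,\dots,x_q)=f(x_2,\dots,x_q,x_1)$. An operation on an algebra $\mathbf C$ is *compatible* if it is a homomorphism $\mathbf C^q\to\mathbf C$.

**Theorem 1.** *Let $\mathbf A$ and $\mathbf B$ be finite algebras with a homomorphism $\mathbf A\to\mathbf B$, at least one of which is Taylor.*

1. *If there is a homomorphism $\psi\colon\mathbf A\to\mathbf B$ whose image has a compatible cyclic operation, then $\mathrm{PEqn}(\mathbf A,\mathbf B)$ is solvable in polynomial time.*
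2. *Otherwise, $\mathrm{PEqn}(\mathbf A,\mathbf B)$ is NP-hard.*

The image $\mathbf C$ in item (1) itself has tractable equations, as the theorem applied to $(\mathbf C,\mathbf C)$ shows. So every tractable case is explained by a tractable problem without a promise.

The starting point is a theorem of Barto and Mottet [4]. If no subalgebra of $\mathbf B$ has a nontrivial strongly abelian congruence, then every finite algebra $\mathbf X$ has only polynomially many homomorphisms to $\mathbf B$. They use this to solve problems in which $\mathbf X$ is the input. We apply it instead to $\mathbf X=\mathbf A^n$. The homomorphisms $\mathbf A^n\to\mathbf B$ are the polymorphisms that govern the complexity of $\mathrm{PEqn}(\mathbf A,\mathbf B)$, so there are only $2^{O(n)}$ of these. We show that this count alone forces a dichotomy.

Section 2 collects definitions and derives the count. Section 3 describes the structure of small families of polymorphisms. The negative part of the classification is proved in Section 4 and the positive part in Section 5. We assemble the theorems in Section 6. The substantial results used without proof in the classification are Theorems 4, 6 and 15.

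### 1.1. Promise constraint satisfaction with few polymorphisms

The argument is not restricted to equations. A *structure* may have both operations and relations. A *template* is a pair $(\mathcal A,\mathcal B)$ of finite structures with a homomorphism $\mathcal A\to\mathcal B$. The *promise constraint satisfaction problem* $\mathrm{PCSP}(\mathcal A,\mathcal B)$ [2, 6] is defined like $\mathrm{PEqn}$, with a conjunction of arbitrary atomic formulas as the input. Its *search version* asks for a solution in $\mathcal B$, given that there is one in $\mathcal A$. We write $\mathrm{CSP}(\mathcal A)$ for $\mathrm{PCSP}(\mathcal A,\mathcal A)$.

An $n$-ary *polymorphism* of the template is a homomorphism $\mathcal A^n\to\mathcal B$. It is *symmetric* if it is invariant under all permutations of its arguments.

**Theorem 2.** *Let $(\mathcal A,\mathcal B)$ be a template with at most $2^{o(n\log n)}$ polymorphisms of arity $n$. If it has symmetric polymorphisms of infinitely many arities, then $\mathrm{PCSP}(\mathcal A,\mathcal B)$ and its search version are solvable in polynomial time. Otherwise, $\mathrm{PCSP}(\mathcal A,\mathcal B)$ is NP-hard.*

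Adding operations or relations to a template can only remove polymorphisms. Hence a suitable algebra on the right guarantees a dichotomy, whatever else the template contains. Among idempotent algebras, the condition of Barto and Mottet marks exactly the point where arbitrary Boolean promise problems begin to appear.

**Theorem 3.** *Let $\mathbf B$ be a finite algebra.*

1. *If no subalgebra of $\mathbf B$ has a nontrivial strongly abelian congruence, then Theorem 2 applies to every template $(\mathcal A,\mathcal B)$ in which $\mathcal B$ is an expansion of $\mathbf B$.*
2. *If $\mathbf B$ is idempotent and some subalgebra has such a congruence, then every $\mathrm{PCSP}(\mathcal C,\mathcal D)$ with $|D|=2$ is polynomial-time equivalent to some $\mathrm{PCSP}(\mathcal A,\mathcal B)$ in which $\mathcal B$ is an expansion of $\mathbf B$.*

### 1.2. Related classifications

Without a promise, dichotomies for systems of equations were obtained for groups [11], monoids [15], congruence modular varieties [16], and groupoids with identity and Taylor algebras [20]. The theorem of Bulatov [9] and Zhuk [21] later gave a dichotomy for all finite algebras. No counterpart of that theorem is known for promise problems.

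Larrauri and Živný [18] classified promise equations over finite monoids and groups. Larrauri, Mottet and Živný [17] allowed additional relations and a finitely generated monoid on the left. Jamesson [13] proved a dichotomy when $\mathbf A$ has a binary operation with an identity element that is built from basic operations and elements of $A$. He deduced a dichotomy when $\mathbf A$ lies in a congruence modular variety, and gave a sufficient condition for tractability in varieties with a weak difference term.

For finite templates, all of these dichotomies follow from Theorem 2 and Proposition 7. We do not treat the infinite monoids of [17], nor the complexity of recognizing the tractable cases, which is studied in [13].

The proofs for monoids use the identity element to split a polymorphism into a product of unary maps. This leads to the monoidal minions of [18]. A Taylor algebra need not have such an element, and its powers may need exponentially many generators. For example, the $n$th power of the three-element semilattice without a greatest element has $2^n$ maximal elements. We recover a commutative monoid from the number of polymorphisms instead. Our hardness argument then develops the idea, used in [17, 18], of selecting the coordinates whose contribution is rare.

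The structural step is a gap between exponential and factorial growth for families of functions closed under minors. It parallels the gap for hereditary classes of graphs [1, 19]. A lower gap for such families, between polynomial and exponential growth, appears in [14].

## 2. Basics

We introduce minions and blocks in Section 2.1, and the required universal algebra in Section 2.2. Section 2.3 bounds the number of polymorphisms, and Section 2.4 gives examples.

### 2.1. Minions and blocks

By introducing variables for subterms, we may replace every operation of a template by its graph. This preserves the polymorphisms and, up to polynomial-time reductions, the computational problem. We regard templates as relational whenever this is convenient.

Let $A$ and $B$ be nonempty finite sets. We consider functions $f\colon A^I\to B$, where $I$ is a nonempty finite set of *coordinates*. For a map $\pi\colon I\to J$, the *minor* $f^\pi\colon A^J\to B$ is given by $f^\pi(y)=f(y\circ\pi)$. A *minion* $\mathcal M$ on $(A,B)$ is a nonempty family of such functions closed under minors. We write $\mathcal M_n$ for the set of its members with $I=\{1,\dots,n\}$, and call $\mathcal M$ *small* if $|\mathcal M_n|\le 2^{o(n\log n)}$. The polymorphisms of a template form a minion $\mathrm{Pol}(\mathcal A,\mathcal B)$.

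Two coordinates $i,j$ of $f$ are *twins* if $i=j$ or $f^{(i\,j)}=f$. This is an equivalence relation, and its classes are the *blocks* of $f$. For a tuple $x$ indexed by $I$, a subset $C\subseteq I$ and a value $a$, put
$$\#_C(x,a)=|\{i\in C\mid x_i=a\}|.$$
The value $f(x)$ depends only on the numbers $\#_C(x,a)$, where $C$ ranges over the blocks and $a$ over $A$.

A permutation that leaves $f$ invariant maps blocks to blocks. Therefore, if $f$ is invariant under a transitive group of permutations, all of its blocks have the same size.

We call a minion *thick* if, for every $L$, it contains a function all of whose blocks have at least $L$ elements.

### 2.2. Taylor algebras and strongly abelian congruences

The *variety generated by* $\mathbf A$ consists of the homomorphic images of subalgebras of powers of $\mathbf A$. Its members satisfy all identities of $\mathbf A$. An operation $t$ is *idempotent* if $t(x,\dots,x)=x$, and an algebra is idempotent if all its operations are.

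An algebra is *Taylor* if it has idempotent term operations satisfying a finite set of identities that cannot be satisfied by projections on a two-element set. Every member of the variety generated by a Taylor algebra is Taylor. A finite algebra is Taylor if, and only if, its variety omits type 1 in the sense of tame congruence theory [12].

**Theorem 4** ([3]). *A finite Taylor algebra $\mathbf T$ has an idempotent cyclic term operation of every prime arity $q>|T|$.*

**Definition 5.** A congruence $\alpha$ is *strongly abelian* if, for every term operation $t$,
$$t(x_1,x_2,\dots,x_k)=t(y_1,y_2,\dots,y_k)\quad\text{implies}\quad t(x_1,z_2,\dots,z_k)=t(y_1,z_2,\dots,z_k)$$
whenever $(x_i,y_i)\in\alpha$ for all $i$ and $(y_i,z_i)\in\alpha$ for all $i\ge2$. It is *nontrivial* if it is not the equality relation.

We use the surjective form of the counting theorem.

**Theorem 6** ([4, Section 5]). *Let $\mathbf D$ be a finite algebra without nontrivial strongly abelian congruences. There is an integer $k$ such that the number of surjective homomorphisms from a finite algebra $\mathbf X$ onto $\mathbf D$ is $O(|X|^k)$.*

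### 2.3. Counting polymorphisms

**Proposition 7.** *Let $\mathbf A$ and $\mathbf B$ be finite algebras in the same signature. Each of the following conditions implies $|\mathrm{Hom}(\mathbf A^n,\mathbf B)|\le2^{O(n)}$.*

1. *No subalgebra of $\mathbf B$ that lies in the variety generated by $\mathbf A$ has a nontrivial strongly abelian congruence.*
2. *$\mathbf A$ or $\mathbf B$ is Taylor.*
3. *Some binary operation built from the basic operations and the elements of $\mathbf A$ has a two-sided identity element.*

*In each case, every template that expands $(\mathbf A,\mathbf B)$ has a small polymorphism minion.*

*Proof.* (1) A homomorphism $\mathbf A^n\to\mathbf B$ maps onto a subalgebra $\mathbf D$ of $\mathbf B$ that lies in the variety generated by $\mathbf A$. There are finitely many such subalgebras. By Theorem 6, each receives $O(|A|^{kn})$ surjective homomorphisms, for some $k$.

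(2) Every subalgebra $\mathbf D$ as in (1) is Taylor, so it has an idempotent cyclic term operation $t$. Let $(a,b)$ belong to a strongly abelian congruence of $\mathbf D$. From $t(a,b,\dots,b)=t(b,a,b,\dots,b)$ we get $t(a,\bar z)=t(b,\bar z)$ for every tuple $\bar z$ over $\{a,b\}$. By cyclicity, the same holds in every coordinate. Hence $a=t(a,\dots,a)=t(b,\dots,b)=b$, and (1) applies.

(3) Let $e$ be the identity element. The algebra $\mathbf A^n$ is generated by the constant tuples together with the tuples that differ from $(e,\dots,e)$ in one position. So there are at most $|B|^{|A|(n+1)}$ homomorphisms. ∎

### 2.4. Examples

**Example 8.** An algebra with a commutative idempotent binary term operation is Taylor, since no projection is commutative. This covers semilattices with additional operations, such as additively idempotent semirings.

Inverse semigroups, with inversion in the signature, are Taylor as well. The operation $\mu(x,y,z)=xy^{-1}z$ is idempotent and satisfies
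$$\mu(x,x,\mu(y,y,z))=\mu(y,y,\mu(x,x,z)),\qquad \mu(\mu(z,x,x),y,y)=\mu(\mu(z,y,y),x,x),$$
and no projection satisfies both identities.

Theorem 3(1) also reaches beyond Taylor algebras. A three-element algebra that meets its hypothesis and has an essentially unary two-element quotient is given in [4, Section 2.5].

The next example shows that the growth rate $2^{o(n\log n)}$ is the limit of the structure theory in Section 3.

**Example 9.** On $\{0,1,*\}$, put $x\cdot y=x$ if $x\ne *$, and $*\cdot y=y$. The term operations form a minion. Each is a product of distinct variables, so there are at most $3\cdot n!$ of arity $n$. The operation $x_1x_2\cdots x_n$ has $n$ blocks, as one sees by placing $0$ and $1$ in two positions and $*$ elsewhere.

## 3. Small minions

In Section 3.1 we show that the members of a small minion have boundedly many blocks. In Section 3.2 we deduce that they count the entries in each block only up to a fixed threshold and modulus. Throughout, $\mathcal M$ is a minion on $(A,B)$.

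### 3.1. Factorial lower bound

The following is the classical argument of Bochert [5]; see also [10, Section 3.3].

**Lemma 10.** *If a subgroup $H$ of $\mathrm{Sym}(T)$ contains no 3-cycle, then its index is at least $\lceil |T|/2\rceil!$.*

*Proof.* Let $Z\subseteq T$ be a largest set that contains the support of no nonidentity element of $H$. The elements of $\mathrm{Sym}(Z)$ lie in distinct cosets of $H$, so the index is at least $|Z|!$.

Suppose that $|Z|<|T|/2$. Then some nonidentity $g\in H$ is supported in $T\setminus Z$. Let $i$ be a point moved by $g$. Some nonidentity $h\in H$ is supported in $Z\cup\{i\}$, and it must move $i$. The supports of $g$ and $h$ meet in exactly one point, so their commutator is a 3-cycle, a contradiction. ∎

**Proposition 11.** *If $\mathcal M$ contains a function with at least $N$ blocks, then for some $n\ge N$,*
$$|\mathcal M_n|\ge\left\lceil\frac{n}{2|A|+2}\right\rceil!.$$

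*Proof.* Among the members of $\mathcal M$ with at least $N$ blocks, choose $f\colon A^I\to B$ with $n=|I|$ as small as possible. Clearly $n\ge N$.

We first show that every block of $f$ has at most $|A|+1$ elements. Fix a set $Q$ of $N$ coordinates from distinct blocks. Suppose that a block $C$ has at least $|A|+2$ elements, so that $C'=C\setminus Q$ has more than $|A|$ elements. Choose distinct $u,v\in C'$, and let $g$ be the minor of $f$ that identifies $u$ and $v$.

For distinct $i,j\in Q$, there is a tuple $x$ with $f(x)\ne f(x\circ(i\,j))$. Two entries of $x$ in $C'$ are equal. Permutations of $C'$ leave $f$ invariant and commute with $(i\,j)$, so we may assume that $x_u=x_v$. Then $x$ shows that $i$ and $j$ are not twins in $g$. Thus $g$ has at least $N$ blocks and arity $n-1$, contrary to the choice of $f$.

Now let $G$ be the group of permutations of $I$ that leave $f$ invariant. Permuting the coordinates of $f$ gives $[\mathrm{Sym}(I):G]$ distinct functions. Join two coordinates by an edge if some 3-cycle in $G$ moves both, and let $D$ be a connected component of this graph. A family of 3-cycles with connected supports generates the alternating group on the union of these supports, so $\mathrm{Alt}(D)\le G$.

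If $|D|>|A|$, then every tuple $x$ is fixed by some transposition $\sigma$ of $D$. For distinct $i,j\in D$, the permutation $\sigma\circ(i\,j)$ is even, and hence
$$f(x\circ(i\,j))=f(x\circ\sigma\circ(i\,j))=f(x).$$
So $D$ is contained in a block. In every case, $|D|\le|A|+1$.

Let $T$ contain one element of each component. Then $|T|\ge n/(|A|+1)$, and $H=G\cap\mathrm{Sym}(T)$ contains no 3-cycle. By Lemma 10,
$$|\mathcal M_n|\ge[\mathrm{Sym}(I):G]\ge[\mathrm{Sym}(T):H]\ge\lceil|T|/2\rceil!.\qquad∎$$

### 3.2. Periods and weights

Let $m\ge1$. For $u,v\in\mathbb N=\{0,1,\dots\}$, write $u\sim_m v$ if either $u=v$, or $u,v\ge m$ and $u\equiv v\pmod m$. This is a congruence of $(\mathbb N,+)$ with $2m$ classes.

We say that $m$ is a *period* of $\mathcal M$ if every $f\in\mathcal M$ has the following property: $f(x)=f(y)$ whenever $\#_C(x,a)\sim_m\#_C(y,a)$ for all blocks $C$ of $f$ and all $a\in A$.

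**Proposition 12.** *Suppose that every member of $\mathcal M$ has at most $K$ blocks, and let $s=1+2+\dots+(K+1)$. Then every multiple $m$ of $K!$ with $m\ge|A|s$ is a period of $\mathcal M$.*

*Proof.* Let $f,x,y$ be as in the definition of a period. By changing one block at a time, we may assume that $x$ and $y$ agree outside a block $C$. If $|C|<m$, then their counts on $C$ are equal and we are done. So assume $|C|\ge m$.

Choose disjoint sets $U_1,\dots,U_{K+1}\subseteq C$ with $|U_j|=j$. Consider the minor of $f$ that contracts each $U_j$ to a single coordinate. It has at most $K$ blocks, so the coordinates obtained from some $U_u$ and $U_v$, with $u<v$, are twins. The number $d=v-u$ divides $m$.

We claim that if $a\ne b$ and a tuple $z$ satisfies $\#_C(z,a)\ge u$ and $\#_C(z,b)\ge v$, then changing $d$ entries in $C$ from $b$ to $a$ does not change $f(z)$. Set aside $u$ entries equal to $a$ and $v$ entries equal to $b$. At least $|A|(s-u-v)$ entries in $C$ remain, so some $s-u-v$ of them are equal. After a permutation of $C$, the tuple $z$ is therefore equal to $a$ on $U_u$, equal to $b$ on $U_v$, and constant on the union of the other $U_j$.

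Exchanging the values on $U_u$ and $U_v$ now preserves $f(z)$, because the corresponding coordinates of the minor are twins. The exchange raises the count of $a$ by $d$ and lowers the count of $b$ by $d$. This proves the claim.

If the counts of $x$ and $y$ on $C$ differ, choose $a,b$ with $\#_C(x,a)<\#_C(y,a)$ and $\#_C(x,b)>\#_C(y,b)$. Then $\#_C(x,a)\ge m$ and $\#_C(x,b)\ge2m$. Since $m\ge K\ge u$, we can apply the claim $m/d$ times to change $m$ entries of $x$ from $b$ to $a$. The new counts are still equivalent to those of $y$, and they are closer to them. Repeating this step makes the counts equal. ∎

**Corollary 13.** *The following are equivalent.*

1. *$|\mathcal M_n|\le2^{O(n)}$.*
2. *$\mathcal M$ is small.*
3. *The number of blocks of the members of $\mathcal M$ is bounded.*

*In this case, $\mathcal M$ has a period.*

*Proof.* Clearly (1) implies (2), and (2) implies (3) by Proposition 11. Assume (3) with bound $K$, and let $m$ be a period given by Proposition 12. A member of $\mathcal M_n$ is determined by its partition into blocks and by a map from $(\mathbb N/{\sim_m})^{K|A|}$ to $B$. There are at most $K^n$ partitions and a constant number of such maps. ∎

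Let $\mathcal M$ be small, with at most $K$ blocks per function and with period $m$. We will use the finite commutative monoid
$$W=(\mathbb N/{\sim_m})^K.$$
Fix $f\in\mathcal M$ and list its blocks as $C_1,\dots,C_K$, adding empty sets if necessary. The *weight* of a coordinate $j$ of a minor $f^\pi$ is the element of $W$ represented by
$$\bigl(|\pi^{-1}(j)\cap C_1|,\ \dots,\ |\pi^{-1}(j)\cap C_K|\bigr).$$
Weights are always taken with respect to a specified $f$ and $\pi$.

**Lemma 14.** *Coordinates of $f^\pi$ with the same weight are twins. The weight of a coordinate $j$ of $(f^\pi)^\sigma=f^{\sigma\circ\pi}$ is the sum of the weights of the coordinates in $\sigma^{-1}(j)$.*

*Proof.* The second statement follows from the definition. For the first, the class of $\#_{C_i}(y\circ\pi,a)$ is the $i$th entry of the sum of the weights of the coordinates $j$ with $y_j=a$. Exchanging two coordinates of equal weight preserves these sums, and hence preserves $f(y\circ\pi)$. ∎

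The converse of the first statement can fail: twins may have different weights. This is the main difficulty in the next section.

## 4. Hardness

Section 4.1 proves NP-hardness for small minions that are not thick. Section 4.2 shows what happens for idempotent algebras when the counting theorem does not apply.

### 4.1. Chains of minors

A *chain of minors* of length $r$ consists of functions $f_0,\dots,f_r$ and maps $\pi_{i,i+1}$ with $f_{i+1}=f_i^{\pi_{i,i+1}}$. For $i\le j$, let $\pi_{i,j}$ be the composite map from the coordinates of $f_i$ to those of $f_j$. We use the following criterion of Brandts, Wrochna and Živný.

**Theorem 15** ([8, Corollary 4.2]). *Let $(\mathcal A,\mathcal B)$ be a template and let $k,r$ be constants. Suppose that every polymorphism $f$ is assigned a set $\mathrm{sel}(f)$ of at most $k$ of its coordinates, so that every chain of minors of length $r$ in $\mathrm{Pol}(\mathcal A,\mathcal B)$ has indices $i<j$ with*
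$$\pi_{i,j}(\mathrm{sel}(f_i))\cap\mathrm{sel}(f_j)\ne\emptyset.$$
*Then $\mathrm{PCSP}(\mathcal A,\mathcal B)$ is NP-hard.*

Let $\mathcal M$ be small, with $K$ and $W$ as in Section 3.2, and let $L$ be a positive integer. Put
$$\tau=|W|,\qquad\lambda=L(\tau^2+1).$$
Define $\mathrm{sel}(f)$ to be the union of the blocks of $f$ that have fewer than $\lambda$ elements. Then $|\mathrm{sel}(f)|\le K\lambda$.

The next lemma says that selected coordinates can be hidden in large blocks if their weights can be built from frequent weights.

**Lemma 16.** *Let $g=f^\pi$ with $f\in\mathcal M$. Let $G$ be the submonoid of $W$ generated by the weights that occur on at least $\lambda$ coordinates of $g$. If every coordinate in $\mathrm{sel}(g)$ has its weight in $G$, then $g$ has a minor all of whose blocks have at least $L$ elements.*

*Proof.* Every $e\in G$ is a sum of fewer than $\tau$ generators, because the partial sums in a shortest representation are distinct. Each generator occurs on at least $L\tau^2$ coordinates. We can therefore choose pairwise disjoint sets $V_{e,\ell}$ of coordinates of $g$, for $e\in G$ and $1\le\ell\le L$, such that $|V_{e,\ell}|<\tau$ and the weights in $V_{e,\ell}$ sum to $e$. These sets may be empty when $e=0$. Together they contain fewer than $L\tau^2$ coordinates.

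Let $h$ be the minor of $g$ that sends each $V_{e,\ell}$ to a new coordinate $(e,\ell)$ and leaves all other coordinates untouched. By Lemma 14, the $L$ coordinates $(e,1),\dots,(e,L)$ have weight $e$ and are twins in $h$. An untouched coordinate from $\mathrm{sel}(g)$ has some weight $e\in G$, so it is a twin of these $L$ coordinates.

An untouched coordinate outside $\mathrm{sel}(g)$ lies in a block of $g$ with at least $\lambda$ elements. At least $\lambda-L\tau^2=L$ of them are untouched, and untouched twins of $g$ remain twins in $h$. ∎

**Proposition 17.** *If $\mathrm{Pol}(\mathcal A,\mathcal B)$ is small and not thick, then $\mathrm{PCSP}(\mathcal A,\mathcal B)$ is NP-hard.*

*Proof.* Choose $L$ so that every polymorphism has a block with fewer than $L$ elements, and define $\tau$, $\lambda$ and $\mathrm{sel}$ as above. Put
$$\lambda_s=\lambda\tau^s\quad(0\le s\le\tau),\qquad\Delta=\lambda_\tau,\qquad r=\tau\Delta.$$
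We verify the hypothesis of Theorem 15. Suppose, for a contradiction, that a chain $f_0,\dots,f_r$ satisfies
$$\pi_{i,j}(\mathrm{sel}(f_i))\cap\mathrm{sel}(f_j)=\emptyset\quad\text{for all }i<j.\tag{$\star$}$$
All weights are taken with respect to $f_0$ and the maps $\pi_{0,i}$.

For an integer $\mu\ge1$, let $G(i,\mu)$ be the submonoid of $W$ generated by the weights that occur at least $\mu$ times in $f_i$. Let $R(i,\mu)$ be the set of coordinates of $f_i$ whose weight occurs fewer than $\mu$ times. Then $|R(i,\mu)|<\tau\mu$. For $i\le j$ we have two facts.

**(a)** Every coordinate of $f_j$ outside $\pi_{i,j}(R(i,\mu))$ has its weight in $G(i,\mu)$.

**(b)** If $\mu'\ge\tau\mu$, then $G(j,\mu')\subseteq G(i,\mu)$.

Fact (a) follows from Lemma 14. For (b), a weight that occurs at least $\mu'$ times in $f_j$ occurs on some coordinate outside $\pi_{i,j}(R(i,\mu))$, so (a) applies.

Set $E_s=G(s\Delta,\lambda_s)$. By (b),
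$$E_0\supseteq E_1\supseteq\dots\supseteq E_\tau.$$
These are $\tau+1$ nonempty subsets of a $\tau$-element set, so $E_s=E_{s+1}$ for some $s<\tau$. Let $R=R(s\Delta,\lambda_s)$. Note that $|R|<\lambda_{s+1}\le\Delta$.

By $(\star)$, for each $\rho\in R$ there is at most one index $j\ge s\Delta$ with $\pi_{s\Delta,j}(\rho)\in\mathrm{sel}(f_j)$. Consequently, there is an index $j$ with $s\Delta\le j<(s+1)\Delta$ such that
$$\pi_{s\Delta,j}(R)\cap\mathrm{sel}(f_j)=\emptyset.$$
By (a), every coordinate in $\mathrm{sel}(f_j)$ has its weight in $E_s$. By (b) and the inequality $\lambda_{s+1}\ge\tau\lambda$,
$$E_s=E_{s+1}=G((s+1)\Delta,\lambda_{s+1})\subseteq G(j,\lambda).$$
Lemma 16 applied to $f_j$ now gives a polymorphism all of whose blocks have at least $L$ elements. This contradicts the choice of $L$. ∎

### 4.2. Idempotent algebras

Here we use the negative half of the method of [4], which restricts term operations to two elements related by a strongly abelian congruence. The first assertion below is probably folklore.

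**Proposition 18.** *Let $\mathbf B$ be a finite idempotent algebra with a subalgebra that has a nontrivial strongly abelian congruence. Then $\mathbf B$ has a two-element subalgebra on which every basic operation is a projection. Moreover, every $\mathrm{PCSP}(\mathcal C,\mathcal D)$ with $|D|=2$ is polynomial-time equivalent to some $\mathrm{PCSP}(\mathcal A,\mathcal B)$ in which $\mathcal B$ is an expansion of $\mathbf B$.*

*Proof.* Let $a\ne b$ be related by the congruence. Dependence on a coordinate will always refer to the restriction of a term operation to tuples over $\{a,b\}$. If a term operation depends on a coordinate, then by Definition 5 it takes different values on any two such tuples that differ in this coordinate. As observed in [4, Section 3.1], it therefore depends on at most $\log_2|B|$ coordinates.

Choose a term operation $t$ that depends on the largest possible number $k$ of coordinates. We may assume that $t$ is $k$-ary. The element $c=t(b,a,\dots,a)$ differs from $a=t(a,\dots,a)$. For an $n$-ary basic operation $g$, consider
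$$u(y_1,\dots,y_n,z_2,\dots,z_k)=g\bigl(t(y_1,\bar z),\dots,t(y_n,\bar z)\bigr).$$
By idempotence, identifying all the $y_i$ gives $t$. So $u$ depends on $z_2,\dots,z_k$ and on some $y_i$. By maximality of $k$, it depends on no other coordinate. Hence $u(\bar y,\bar z)=t(y_i,\bar z)$ on $\{a,b\}$. Taking $\bar z=(a,\dots,a)$ shows that $g$ is the $i$th projection on $\{a,c\}$.

Now let $(\mathcal C,\mathcal D)$ be a relational template, and identify $D$ with $\{a,c\}$. Let $\mathcal B$ be the expansion of $\mathbf B$ by the relations of $\mathcal D$ and by the unary relation $U^{\mathcal B}=D$. Let $\mathcal A$ be the expansion of $\mathcal C$ by $U^{\mathcal A}=C$ and by the projections just found. Then $(\mathcal A,\mathcal B)$ and $(\mathcal C,\mathcal D)$ have the same polymorphisms. The two problems are therefore equivalent [2]. ∎

## 5. Tractability

Section 5.1 places a finite tractable structure between the two sides of a template whose minion is small and thick. Section 5.2 shows that, for Taylor algebras, such a structure can be found inside the right-hand side.

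### 5.1. A finite sandwich

In this subsection, $(\mathcal A,\mathcal B)$ is relational and $m$ is a positive integer. A *distribution* on a finite set $Y$ is a pair $(S,v)$, where $\emptyset\ne S\subseteq Y$ and $v\colon S\to\mathbb Z_m$ has sum $1$. The function $v$ may take the value $0$. The *image* of $(S,v)$ under $\rho\colon Y\to Y'$ is $(\rho(S),v')$, where $v'(y')$ is the sum of $v$ over $S\cap\rho^{-1}(y')$.

Let $\mathcal S_m$ be the structure whose elements are the distributions on $A$. For a $k$-ary relation symbol $R$, a tuple belongs to $R^{\mathcal S_m}$ if it consists of the images of a single distribution on $R^{\mathcal A}$ under the $k$ coordinate projections. This is an instance of the free structure of [2]. The map $a\mapsto(\{a\},1)$ is a homomorphism $\mathcal A\to\mathcal S_m$.

**Proposition 19.** *Suppose that $\mathrm{Pol}(\mathcal A,\mathcal B)$ is small and thick, with period $m$. Then:*

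1. *there are symmetric polymorphisms of every arity coprime to $m$;*
2. *there is a homomorphism $\mathcal S_m\to\mathcal B$.*

*Proof.* Let $f\colon A^I\to B$ be a polymorphism. Say that a map $x\colon I\to Y$ *realizes* a distribution $(S,v)$ if $x(I)\subseteq S$ and, for every block $C$ of $f$ and every $s\in S$,
$$\#_C(x,s)\ge m\qquad\text{and}\qquad\#_C(x,s)\equiv|C|\,v(s)\pmod m.$$
If $x$ realizes a distribution, then $\rho\circ x$ realizes its image under $\rho$.

If all blocks have at least $2m|Y|$ elements, then every distribution on $Y$ has a realization. Indeed, for each block $C$ choose counts in $\{m,\dots,2m-1\}$ with the required residues. Their sum is at most $|C|$ and is congruent to $|C|$ modulo $m$. Add the difference to one of the counts.

(1) Let $n$ be coprime to $m$, and choose $f$ with all blocks of size at least $2mn$. Let $\pi$ realize the distribution that assigns $n^{-1}\in\mathbb Z_m$ to every element of $\{1,\dots,n\}$. All coordinates of $f^\pi$ have the same weight, so $f^\pi$ is symmetric by Lemma 14.

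(2) Choose $f$ whose blocks are large enough to realize all distributions on $A$ and on every $R^{\mathcal A}$. Define $\xi(S,v)=f(x)$, where $x$ realizes $(S,v)$. This does not depend on $x$, because $m$ is a period.

Consider a tuple in $R^{\mathcal S_m}$, and realize the distribution on $R^{\mathcal A}$ that witnesses it by a map $I\to R^{\mathcal A}$. The coordinate projections of this map realize the entries of the tuple. Since $f$ is a polymorphism, $\xi$ sends the tuple into $R^{\mathcal B}$. ∎

The algorithm for $\mathcal S_m$ is the familiar combination of arc consistency and linear algebra; compare [7, 15].

**Proposition 20.** *The problem $\mathrm{CSP}(\mathcal S_m)$ and its search version are solvable in polynomial time.*

*Proof.* Consider families consisting of a set $S_y\subseteq A$ for each variable $y$ and a set $Q_c\subseteq R^{\mathcal A}$ for each constraint $c=R(y_1,\dots,y_k)$, such that the $i$th projection of $Q_c$ is $S_{y_i}$. These families are closed under componentwise union. The largest one can be computed in polynomial time by starting with the full sets and deleting unsupported elements. If one of its sets is empty, reject.

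Otherwise, look for functions $v_y\colon S_y\to\mathbb Z_m$ and $u_c\colon Q_c\to\mathbb Z_m$, each with sum $1$, such that $(S_{y_i},v_{y_i})$ is the image of $(Q_c,u_c)$ under the $i$th projection for all $c$ and $i$. This is a system of linear equations over $\mathbb Z_m$, so it can be solved in polynomial time. A solution gives the solution $y\mapsto(S_y,v_y)$ in $\mathcal S_m$.

Conversely, take any solution in $\mathcal S_m$, with witnessing distributions for the constraints. Its sets are nonempty and are contained in those of the largest family. Extending its functions by zeros solves the linear system. ∎

### 5.2. Taylor algebras

We now show that a symmetric polymorphism is determined by its diagonal and a sufficiently symmetric term. For a finite abelian group $\Gamma$, a tuple $x$ indexed by $\Gamma$ and $h\in\Gamma$, let $x^h=(x_{g+h})_{g\in\Gamma}$. A function $t$ with coordinates $\Gamma$ is *translation invariant* if $t(x^h)=t(x)$ for all $x$ and $h$.

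**Lemma 21.** *Let $\mathbf A,\mathbf B$ be finite algebras, let $f\colon\mathbf A^\Gamma\to\mathbf B$ be a symmetric homomorphism with image $\mathbf D$, and put $\psi(a)=f(a,\dots,a)$. Let $t$ be a term with variables indexed by $\Gamma$ such that $t^{\mathbf D}$ is idempotent and translation invariant. Then*
$$f(x)=t^{\mathbf D}(\psi\circ x)\quad\text{for every }x\in A^\Gamma.$$

*Proof.* The term $t$ need not be idempotent on $\mathbf A$, so we first adjust it. Let $d(y)=t(y,\dots,y)$. Choose $k>|A|$ such that the iterate $e=d^k$ satisfies $e\circ e=e$ on $A$. Put $E=e(A)=d^{k-1}(A)$ and $u=d^{k-1}\circ t$. Then $u^{\mathbf A}$ takes values in $E$ and is idempotent on $E$.

Since $d$ is the identity on $D$, we have $u^{\mathbf D}=t^{\mathbf D}$, $f(e\circ x)=f(x)$, and $\psi\circ e=\psi$. It therefore suffices to consider $x\in E^\Gamma$.

Single out any one coordinate of $f$, and fill the others with a tuple $z$ over $E$. As $u$ is idempotent on $E$ and $f$ is a homomorphism, every $y\in E^\Gamma$ satisfies
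$$f(u(y),z)=t^{\mathbf D}\bigl((f(y_g,z))_{g\in\Gamma}\bigr).$$
The right-hand side does not change when $y$ is translated. So in any tuple over $E$, an entry $u(x^h)$ can be replaced by $u(x)$ without changing the value of $f$.

By symmetry, $f(x^g)=f(x)$ for all $g$. Using idempotence of $u^{\mathbf D}$, then the homomorphism property, and then these replacements one at a time, we obtain
$$f(x)=u^{\mathbf D}\bigl((f(x^g))_{g}\bigr)=f\bigl((u(x^h))_{h}\bigr)=f(u(x),\dots,u(x))=\psi(u(x))=t^{\mathbf D}(\psi\circ x).\qquad∎$$

For a term or operation $t$ of arity $q$, define $t_1=t$ and $t_{k+1}=t(t_k,\dots,t_k)$, with disjoint sets of variables in the $q$ copies of $t_k$. The variables of $t_k$ are naturally indexed by $\mathbb Z_q^k$. If $t$ is cyclic, then $t_k$ is translation invariant, by induction on $k$.

**Theorem 22.** *Let $(\mathcal A,\mathcal B)$ be a template, and let $\mathbf A,\mathbf B$ be the algebras obtained by dropping the relations. Suppose that $\mathbf A$ or $\mathbf B$ is Taylor. The following are equivalent.*

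1. *$\mathrm{Pol}(\mathcal A,\mathcal B)$ is thick.*
2. *There is a structure $\mathcal C$ with a cyclic polymorphism, a surjective homomorphism $\mathcal A\to\mathcal C$, and an injective homomorphism $\mathcal C\to\mathcal B$.*

*Proof.* By Proposition 7 and Corollary 13, the minion is small, has at most $K$ blocks per function for some $K$, and has a period $m$.

(2) implies (1). Let $c$ be a cyclic polymorphism of $\mathcal C$, of arity $q$. Composing $c_k$ with the two homomorphisms gives a translation invariant polymorphism of $(\mathcal A,\mathcal B)$ of arity $q^k$. Its blocks all have the same size, which is at least $q^k/K$.

(1) implies (2). By Theorem 4, there is a term $t$ of prime arity $q>m$ that is idempotent and cyclic on the Taylor algebra among $\mathbf A,\mathbf B$. The image of every polymorphism lies in the variety generated by that algebra, so $t$ is idempotent and cyclic on every such image.

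By Proposition 19, there is a symmetric polymorphism $f_k$ of arity $q^k$ for every $k\ge1$. Infinitely many of them have the same diagonal $\psi\colon\mathcal A\to\mathcal B$. For these $k$, Lemma 21 gives
$$f_k(x)=t_k(\psi\circ x).\tag{$\star\star$}$$

Let $\mathbf C$ be the subalgebra of $\mathbf B$ with universe $\psi(A)$. Since $\psi\colon\mathbf A\to\mathbf C$ is a surjective homomorphism and $f_k$ is a homomorphism, $(\star\star)$ shows that $t_k^{\mathbf C}$ is compatible. By idempotence, $t^{\mathbf C}$ is a minor of $t_k^{\mathbf C}$, so it is compatible too.

Expand $\mathbf C$ to $\mathcal C$ by letting $R^{\mathcal C}$ be the closure of $\psi(R^{\mathcal A})$ under $t^{\mathbf C}$, for every relation symbol $R$. Then $\psi\colon\mathcal A\to\mathcal C$ is a homomorphism and $t^{\mathbf C}$ is a cyclic polymorphism of $\mathcal C$.

It remains to check that $R^{\mathcal C}\subseteq R^{\mathcal B}$. By idempotence, each tuple in $R^{\mathcal C}$ is, for all sufficiently large $k$, the result of applying $t_k$ to tuples from $\psi(R^{\mathcal A})$. Choose such a $k$ for which $(\star\star)$ holds. The tuple is then the result of applying $f_k$ to tuples from $R^{\mathcal A}$, so it lies in $R^{\mathcal B}$. ∎

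## 6. Conclusion

We can now state a refinement of Theorem 2. In it, BLP+AIP denotes the combined linear and affine relaxation of [7].

**Corollary 23.** *Let $\mathrm{Pol}(\mathcal A,\mathcal B)$ be small, with period $m$. The following are equivalent.*

1. *There are symmetric polymorphisms of infinitely many arities.*
2. *There are cyclic polymorphisms of infinitely many arities.*
3. *$\mathrm{Pol}(\mathcal A,\mathcal B)$ is thick.*
4. *There is a homomorphism $\mathcal S_m\to\mathcal B$.*
5. *BLP+AIP solves $\mathrm{PCSP}(\mathcal A,\mathcal B)$.*

*If these conditions hold, then $\mathrm{PCSP}(\mathcal A,\mathcal B)$ and its search version are solvable in polynomial time. Otherwise, the problem is NP-hard.*

*Proof.* Clearly (1) implies (2). The blocks of a cyclic function have equal size, and their number is bounded by Corollary 13, so (2) implies (3). Proposition 19 shows that (3) implies (4).

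For $n\equiv1\pmod m$, taking the union of the sets and the sum of the functions, extended by zeros, defines a symmetric $n$-ary polymorphism of $\mathcal S_m$. Hence (4) implies (1). The equivalence of (3) and (5) holds for every template [7, Theorem 5.1].

If (4) holds, we solve the input in $\mathcal S_m$ by Proposition 20 and map the solution to $\mathcal B$. If there is no solution in $\mathcal S_m$, then there is none in $\mathcal A$. If (3) fails, the problem is NP-hard by Proposition 17. ∎

*Proofs of Theorems 1, 2 and 3.* Theorem 2 follows from Corollaries 13 and 23. Theorem 3 follows from Propositions 7 and 18.

For Theorem 1, the polymorphism minion is small by Proposition 7. In a signature without relations, item (2) of Theorem 22 is exactly the condition in Theorem 1(1). This condition is therefore equivalent to thickness, and Corollary 23 applies. ∎

For particular classes of algebras, the criterion can be made more concrete. Here is one such class.

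**Corollary 24.** *Let $\mathbf A\to\mathbf B$ be finite algebras, and let $\wedge$ be a term that is a semilattice operation on one of them. If $\wedge$ is compatible on the image of some homomorphism $\mathbf A\to\mathbf B$, then $\mathrm{PEqn}(\mathbf A,\mathbf B)$ is solvable in polynomial time. Otherwise, it is NP-hard.*

*Proof.* A compatible semilattice operation is cyclic, so Theorem 1 gives the first statement. If the minion is thick, take $t=x_1\wedge\dots\wedge x_q$ in the proof of Theorem 22. Then $t^{\mathbf C}$ is compatible, and so is its minor $\wedge$. If the minion is not thick, Proposition 17 applies. ∎

The general classification is effective once a constant $c$ with $|\mathcal M_n|\le c^n$ for all $n$ is known. Proposition 11 then gives a computable bound on the number of blocks, Proposition 12 gives a period, and item (4) of Corollary 23 is a finite check. For congruence modular varieties, the tractable cases can be recognized in quasi-polynomial time [13]. *Is the same true for all Taylor algebras?*

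Some restriction on the algebras is unavoidable as long as general promise constraint satisfaction remains unclassified, since semigroups already encode all of it [18]. Theorem 3 locates the boundary for idempotent algebras. In general it lies elsewhere, because a monoid can have a strongly abelian congruence and still satisfy Proposition 7(3). *For which finite algebras $\mathbf B$ is $|\mathrm{Hom}(\mathbf A^n,\mathbf B)|$ at most $2^{O(n)}$ for every finite $\mathbf A$?*

Finally, Example 9 shows that the bound on the number of blocks fails at factorial growth. It does not exclude a classification by other means. *Is there a dichotomy for templates with $2^{O(n\log n)}$ polymorphisms, or even with $2^{n^{O(1)}}$ polymorphisms?*
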